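# On the Thinnest Coverings of the Plane by Incongruent Discs

Claude

*Autonomous unpublished manuscript*

*Abstract*—In 1958, L. Fejes Tóth and Molnár conjectured that a covering of the plane by discs with radii in $[q,1]$ has density at least an explicit function $S(q)$. Earlier work reduced the conjecture to inequalities between functions of $q$, which were examined by computer. We prove it analytically for every $q$. The main step is to show that the least density of three discs with a common point is a quasi-concave function of their *curvatures*. This eliminates all intermediate radii. We then show that two large discs and one small disc are always more economical than two small discs and one large disc. Finally, we go beyond the conjectured bound and determine the least covering density exactly on two open intervals of $q$, near $0.25$ and $0.50$.

## I. INTRODUCTION

Kershner [1] proved that a covering of the plane by congruent discs has density at least $2\pi/\sqrt{27}=1.2091\ldots$ The same bound holds when the radii are nearly equal, as shown by G. Fejes Tóth [7], [8]. With a wider range of radii, thinner coverings exist.

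For example, place unit discs at the vertices of a square grid and discs of radius $1/2$ at the centres of the squares. Expand the grid as far as coverage allows. The resulting density is $1.1818\ldots$ It is not evident whether intermediate radii, or an irregular arrangement, could do appreciably better. Our results imply that no covering with radii in $[1/2,1]$ has density below $1.1817$.

Fejes Tóth and Molnár [2] proposed bounds for both packings and coverings with radii in a given interval. Florian [3] proved the packing bound. For coverings with only two radii, he proved the bound $S(q)$ subject to the inequality $S(q)\le S(1/q)$ [4]. Dorninger [5], [6] treated arbitrary radii. He showed that the conjecture holds if $S(q)$ is at most $S(1/q)$ and two further functions $M_0(q)$, $M_1(q)$, and he confirmed these conditions by computer calculation.

We extend this work in three ways.

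1) We prove a concavity theorem for three discs of arbitrary radii. It removes the need for $M_0$ and $M_1$.
2) We prove the comparison on which Florian's theorem depends, strictly and for all $0<q<1$. This completes a proof of the conjecture.
3) We find thinnest coverings for two open intervals of $q$. We know of no earlier exact solution on an interval where the optimum is below $2\pi/\sqrt{27}$.

Sec. II contains the definitions. In Sec. III we compare configurations of three discs. Sec. IV gives the Fejes Tóth–Molnár bound, and Sec. V gives the exact results. Sec. VI concludes. All proofs are in the appendices. Their only numerical inputs are finitely many values of elementary expressions.

## II. BACKGROUND AND DEFINITIONS

### A. Coverings

Discs are closed. The *density* of a covering by discs with centres $A_i$ and radii $r_i$ is
$$\liminf_{R\to\infty}\frac1{\pi R^2}\sum_{|A_i|\le R}\pi r_i^2 .$$

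*Definition 1:* For $0<q\le1$, let $\Theta(q)$ be the infimum of the densities of coverings of the plane by discs with radii in $[q,1]$.

### B. Triads

*Definition 2:* A *triad* consists of three discs that have a common point and non-collinear centres. Let $T$ be the triangle of the centres, with area $|T|$ and angles $\alpha_i$. The density of the triad is
$$\frac{\alpha_1r_1^2+\alpha_2r_2^2+\alpha_3r_3^2}{2|T|}.$$
We write $m(\mathbf r)=m(r_1,r_2,r_3)$ for the infimum over triads with the given radii.

The function $m$ is unchanged by permuting the radii or scaling them by a common factor.

### C. The Conjectured Bound

Consider a symmetric triad with radii $1,1,q$ whose circles pass through a point $O$ inside $T$. If the two large centres subtend the angle $2t$ at $O$, its density is
$$f(q,t)=\frac{\frac\pi2-(1-q^2)\arctan\frac{\sin t}{q+\cos t}}{\sin t\,(q+\cos t)}. \tag{1}$$
The function of Fejes Tóth and Molnár is $S(q)=\min_{0<t\le\pi/2}f(q,t)$. Appendix A shows that $S(q)=m(1,1,q)$ and $S(1/q)=m(1,q,q)$.

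## III. COMPARISON OF TRIADS

Our first result describes how $m$ depends on the radii. The appropriate variables are the curvatures $1/r_i$.

*Theorem 1:* Let $0<\tau<1$, and suppose that
$$\frac1{r_i}=\frac{1-\tau}{r_i'}+\frac{\tau}{r_i''},\qquad i=1,2,3 .$$
Then $m(\mathbf r)\ge\min\{m(\mathbf r'),m(\mathbf r'')\}$. The inequality is strict unless $\mathbf r'$ and $\mathbf r''$ are proportional.

The proof is given in Appendix B.

Theorem 1 shows that the minimum of $m$ on $[q,1]^3$ is attained only at vertices of the cube. It remains to compare $(1,1,1)$, $(1,1,q)$ and $(1,q,q)$. The last two are very close: at $q=0.7$ their values are about $1.2016$ and $1.2018$.

*Theorem 2:* For all $0<q<1$,
$$m(1,1,q)<\min\{m(1,q,q),\,m(1,1,1)\}.$$

The proof places an explicit rational function of $q$ between the two sides. It is given in Appendix C.

## IV. THE FEJES TÓTH–MOLNÁR BOUND

*Theorem 3:* Let $0<q<1$.

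1) Every triad with radii in $[q,1]$ has density at least $S(q)$. Up to congruence and relabelling, exactly one triad attains equality, and its radii are $1,1,q$.
2) $\Theta(q)\ge S(q)$.

The proof is given in Appendix D. Part 2 is the conjecture of [2]. It requires no periodicity and no restriction on the number of different radii.

## V. EXACT THINNEST COVERINGS

Copies of the extremal triad do not usually fit together around the small disc. When they do, Theorem 3 is sharp. We show that the resulting type of covering stays optimal when $q$ is perturbed, even though its triads need no longer be extremal.

Let $n\in\{3,4\}$ and $0<q<\cot(\pi/n)$, and put
$$t_n(q)=\frac\pi n+\arcsin\Big(q\sin\frac\pi n\Big).$$
Tile the plane edge to edge by regular $n$-gons of side $2\sin t_n(q)$. Place unit discs at the vertices and discs of radius $q$ at the centres of the faces.

Each side, together with an adjacent face centre, forms the triad (1) with $t=t_n(q)$. Its angle at the small disc is $2\pi/n$. The discs therefore form a covering $\mathcal C_n(q)$ of density $D_n(q)=f(q,t_n(q))$. Explicitly,
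$$D_3(q)=\frac{8\pi(1+2q^2)}{3\sqrt3\,\big(q+\sqrt{4-3q^2}\big)^2},\qquad D_4(q)=\frac{\pi(1+q^2)}{\big(q+\sqrt{2-q^2}\big)^2}.$$

*Theorem 4:* There exist $q_3\in(0.24,0.25)$ and $q_4\in(0.50,0.51)$ such that, for $n=3,4$:

1) $\Theta(q_n)=S(q_n)=D_n(q_n)$.
2) $\Theta(q)=D_n(q)$ for all $q$ in an open interval containing $q_n$.

The proof is given in Appendix E.

*Remark 1:* The intervals come from a compactness argument, and we do not estimate their lengths. The proof uses angle corrections that cancel around a vertex. This idea comes from the work of Heppes [9] and Kennedy [10] on packings with two radii.

## VI. CONCLUSION

We have proved the Fejes Tóth–Molnár conjecture for every ratio of radii, and determined $\Theta(q)$ on two intervals. Intermediate radii do not help a triad because $m$ is quasi-concave in the curvatures.

The full function $\Theta$ remains unknown. Natural next questions are the largest intervals on which $\mathcal C_3(q)$ and $\mathcal C_4(q)$ are optimal, and the smallest $q$ for which congruent discs are optimal.

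## APPENDIX A
## GENERAL EXPRESSIONS AND NOTATION

For a triad and a number $s>0$, put
$$F_s=\sum_i\alpha_ir_i^2-2s|T|.$$
The triad has density at least $s$ exactly when $F_s\ge0$. Call a triad *concurrent* if its three circles pass through a point $O\in T$.

*Lemma 1:* The infimum $m(\mathbf r)$ is attained, and every minimizing triad is concurrent.

*Proof:* Along a minimizing sequence the sides are bounded above and the area is bounded below. Hence a minimizer exists. It also minimizes $F_s$ for $s=m(\mathbf r)$.

Projection onto $T$ does not increase the distance to any vertex, so the discs have a common point $O\in T$. Suppose that $O$ is interior to one of them. The centre of that disc can then move freely in a neighbourhood.

As functions of this centre, the three angles are bounded and harmonic on a half-plane, and $|T|$ is affine and unbounded. Thus $F_s$ is a nonconstant harmonic function. It has no local minimum, a contradiction. ∎

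### A. Concurrent Triads

Throughout, $\{i,j,l\}=\{1,2,3\}$. For a concurrent triad let $\varphi_l=\pi-\angle A_iOA_j$. These angles range over the simplex $\varphi_l\ge0$, $\sum\varphi_l=\pi$, with its vertices removed.

Consider one of the triangles $OA_iA_j$. Write $r,r'$ for its sides at $O$, $\beta,\beta'$ for its angles at the corresponding centres, and $h$ for its height from $O$. Then
$$\varphi=\beta+\beta',\qquad h=r\sin\beta=r'\sin\beta'.$$
Its contribution to $F_s$ is
$$g(r,r',\varphi)=r^2\beta+r'^2\beta'-s\,rr'\sin\varphi .$$

Put $\sigma=s-1$ and $C=(r^2+r'^2)/(2rr')$. Since
$$\frac{d\beta}{d\varphi}=\frac{r'(r'+r\cos\varphi)}{r^2+r'^2+2rr'\cos\varphi},$$
we obtain
$$\partial_\varphi g=rr'\Big(\frac{\sin^2\varphi}{C+\cos\varphi}-\sigma\cos\varphi\Big)=2h^2-\sigma rr'\cos\varphi . \tag{2}$$
Hence
$$g=rr'\big(L(C,\varphi)-\sigma\sin\varphi\big),\qquad L(C,\varphi)=\int_0^\varphi\frac{\sin^2\psi}{C+\cos\psi}\,d\psi . \tag{3}$$

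In particular $m>1$, and from now on we take $s>1$. By (2), $\partial_\varphi^2g>0$ on $(0,\pi/2]$.

### B. The Optimal Angles

Let $M_s(\mathbf r)$ be the minimum of $\sum_lg(r_i,r_j,\varphi_l)$ over the closed simplex.

*Lemma 2:* The minimizer is unique and lies in $(0,\pi/2)^3$. The three derivatives $\partial_\varphi g$ there have a common value $\mu$, and $\pi\mu>M_s(\mathbf r)$.

*Proof:* Suppose that $\varphi_3\ge\pi/2$ at a minimizer. We show that another term has a smaller derivative than the third. Transferring some angle to that term then lowers the sum, a contradiction.

If $\varphi_1$ or $\varphi_2$ is zero, this is immediate from (2). Otherwise take $O$ as the origin. The triangle $\{x:\langle x,A_i\rangle\le1,\ i=1,2,3\}$ contains $O$. Its vertices $V_l$ have angles $\varphi_l$ and satisfy $|V_l|=1/h_l$. Write
$$O-V_3=\lambda_1(V_1-V_3)+\lambda_2(V_2-V_3),$$
where, say, $\lambda_1\le1/2$. Since $\varphi_3\ge\pi/2$,
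$$\langle O-V_3,V_1-V_3\rangle\le\tfrac12|V_1-V_3|^2 .$$
Thus $|V_1|\ge|V_3|$, that is, $h_1\le h_3$. Also $\varphi_1<\pi/2$, so (2) gives the required comparison.

All three angles are therefore less than $\pi/2$, and hence positive. This gives the common derivative $\mu$. Strict convexity gives uniqueness. Since $g$ vanishes at $\varphi=0$, it also gives $g(r_i,r_j,\varphi_l)<\mu\varphi_l$. Summing proves the last assertion. ∎

Lemmas 1 and 2 show that
$$m(\mathbf r)-s\ \text{ and }\ M_s(\mathbf r)\ \text{ have the same sign.} \tag{4}$$
They also show that the minimizing triad is unique, and so is symmetric when two radii agree. Consequently $m(1,1,q)=S(q)$, $m(1,q,q)=S(1/q)$ and $m(1,1,1)=2\pi/\sqrt{27}$.

## APPENDIX B
## PROOF OF THEOREM 1

Fix $s>1$. On the convex set $\mathcal D=\{k,k'>0:\ k^2+k'^2<2\}$ define
$$J(k,k')=\max_{0\le\varphi\le\pi/2}\big(\varphi-g(1/k,1/k',\varphi)\big).$$
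By (2), $\partial_\varphi g$ increases from a negative value to $2/(k^2+k'^2)>1$. The maximizer is therefore interior and nondegenerate, and $J$ is smooth. Lemma 3 below shows that $J$ is strictly convex.

Let $\mathcal K$ be the convex set of curvature triples whose three pairs lie in $\mathcal D$. Put $\Phi(\mathbf k)=\sum_{i<j}J(k_i,k_j)$. Evaluating at the minimizer of Lemma 2 gives
$$M_s(\mathbf r)\ge\pi-\Phi(\mathbf k),\qquad \mathbf k\in\mathcal K,\quad r_i=1/k_i . \tag{5}$$

Conversely, suppose that $m(\mathbf r)\ge s$. Then $\mu>0$ in Lemma 2. Since $g$ is homogeneous of degree two in the radii, we may rescale them so that $\mu=1$. The rescaled curvatures lie in $\mathcal K$, and equality holds in (5). We call this triple *normalized*. It satisfies $\Phi\le\pi$, with strict inequality if $m(\mathbf r)>s$.

Now take $s=\min\{m(\mathbf r'),m(\mathbf r'')\}$ and normalize both triples. A positive multiple of the curvature vector of $\mathbf r$ is a proper convex combination of the two normalized triples. At that point $\Phi\le\pi$, strictly so unless the normalized triples coincide. The theorem follows from (4) and (5). ∎

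*Lemma 3:* The Hessian of $J$ is positive definite on $\mathcal D$.

*Proof:* Near the maximizer we use $h$ in place of $\varphi$. With $r=1/k$ and $t=\sqrt{r^2-h^2}$,
$$g-\varphi=\Psi(k,h)+\Psi(k',h),\qquad \Psi(k,h)=(r^2-1)\arcsin(h/r)-sht .$$
Let $N=(1+s)h^2-1$. Then
$$\Psi_h=\frac Nt-\sigma t,\qquad -k\Psi_k=2r^2\beta-(1+s)ht-\frac{Nh}t .$$
Stationarity in $h$ therefore means $N=\sigma tt'$. Here and below, primes refer to the second disc.

Assume that $\beta\ge\beta'$, and introduce
$$x=\tan\beta,\quad c=\cos^2\beta,\quad b=4x-6\beta+2xc,$$
$$p=x+x',\quad d=x-x'\ge0,\quad \zeta=\frac{\sigma}{xx'}>0 .$$
We have $b>0$, since $b$ vanishes at $\beta=0$ and $db/d\beta=4\sin^4\beta/\cos^2\beta$. Differentiating again and then substituting $N=\sigma tt'$ gives
$$k^2\Psi_{kk}=-r^2x^2U,\qquad kh\Psi_{kh}=\zeta r^2x^2p,\qquad \Psi_{hh}=4x+\zeta x^2(x+3x'),$$
and likewise for the second disc, where
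$$U=\frac b{x^2}+\zeta(cp-d),\qquad U'=\frac{b'}{x'^2}+\zeta(c'p+d)>0 .$$

The two terms $\Psi_{hh}$ add up to $p(4+\zeta p^2)$. For a variation $(\delta k,\delta k')$, put $\xi=rx\,\delta k/k$ and $\xi'=r'x'\,\delta k'/k'$. Eliminating the variation of $h$, the Hessian form of $J$ is
$$U\xi^2+U'\xi'^2+\frac{\zeta^2p}{4+\zeta p^2}\Big(\frac\xi{\sqrt c}+\frac{\xi'}{\sqrt{c'}}\Big)^2 . \tag{6}$$

This is positive if $\xi=0$ and $\xi'\ne0$. For $\xi\ne0$, minimize over $\xi'$ and use $U'\ge\zeta(c'p+d)$. Then (6) is at least
$$\xi^2\Big(U+\frac{\zeta^2p}{c(4+\zeta W)}\Big),\qquad W=p^2+\frac p{c'(c'p+d)} .$$
With $v=d-cp$, it thus suffices to prove
$$\frac{4b}{x^2}+\zeta\Big(\frac{bW}{x^2}-4v\Big)+\zeta^2\Big(\frac pc-vW\Big)>0 . \tag{7}$$

Since $W\ge x^2$ and $v\le x-xc$, the coefficient of $\zeta$ is at least $-6(\beta-xc)$. For the coefficient of $\zeta^2$, use $1/c-1/c'=pd$ and $c'p+d\le2x$:
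$$\frac pc-vW=cp^3+\frac{p^2(c+c')}{c'(c'p+d)}\ge cx^3+\frac x2\ge\frac32cx^3 .$$
The left side of (7) is therefore at least
$$\frac{4b}{x^2}-6(\beta-xc)\zeta+\frac32cx^3\zeta^2 .$$
The discriminant of this quadratic is $-24E(\beta)$, where
$$E(\beta)=b\sin\beta\cos\beta-\tfrac32(\beta-\sin\beta\cos\beta)^2 .$$
Finally, $E(0)=0$ and $dE/d\beta=b\cos^2\beta>0$. The discriminant is negative, which proves (7). ∎

## APPENDIX C
## PROOF OF THEOREM 2

### A. The Separating Function

Write $\ell(\varphi)=L(1,\varphi)=\varphi-\sin\varphi$. We use the constants
$$s_0=\frac{2\pi}{\sqrt{27}},\qquad \sigma_0=s_0-1\approx0.209200,\qquad a=1-\sigma_0,\qquad n_0=\frac{a^2}{4\pi},$$
$$\theta=\frac{2/\sqrt3-\pi/3}{\ell(\pi/3)}\approx0.593375,\qquad \kappa=\frac{\theta\,\ell(\pi/3)}{2n_0}-1\approx0.080107,\qquad B_0=\frac{3\sqrt3}2 .$$
With $y=1-q$, set
$$e=\frac{y^2}{2q},\qquad \varepsilon=\frac{\kappa n_0}{B_0}\,y^2(1+y),\qquad \sigma_*=\frac{\sigma_0+\varepsilon}{1+\theta e}.$$

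We have $\varepsilon<0.0031y^2<\sigma_0\theta e$, so $1+\sigma_*<m(1,1,1)$. Also $2q(1+\theta e)\ge\theta$, so $\sigma_*<q$. We will prove
$$m(1,1,q)<1+\sigma_*<m(1,q,q). \tag{8}$$

Consider the radii $(w,w,1)$, where $w=q$ or $w=1/q$. In both cases the unequal pairs have $C=1+e$. For $\chi\in[\pi/4,\pi/2]$ and $\varphi=\pi-2\chi$, put
$$B=w\sin\varphi+2\sin\chi,\qquad \Gamma(\chi)=w\ell(\varphi)+2L(1+e,\chi)-\sigma_*B .$$
The function $\Gamma$ is convex. By Lemma 2 and symmetry, $M_{1+\sigma_*}(w,w,1)=w\min\Gamma$. By (4), we must show that $\min\Gamma>0$ for $w=q$, and that $\min\Gamma<0$ for $w=1/q$.

*Lemma 4:* Write $\chi=\pi/3+x$.

1) If $x\le0$, then $(1+\theta e)L(1+e,\chi)\ge\ell(\chi)$.
2) If $x\ge e/(20+10e)$, then $(1+\theta e)L(1+e,\chi)\le\ell(\chi)$.

*Proof:* With $Y=1/(1+\cos\psi)$,
$$L(1+e,\chi)=\int_0^\chi\frac{1-\cos\psi}{1+eY}\,d\psi .$$
The function $Y$ is increasing, and $\theta$ is its mean on $[0,\pi/3]$ with weight $1-\cos\psi$. Part 1 follows from Jensen's inequality.

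Part 2 is equivalent to
$$\int_0^\chi(1-\cos\psi)\frac{Y-\theta}{1+eY}\,d\psi\ge0 .$$
On $[0,\pi/3]$ we have $Y\in[1/2,2/3]$, so its weighted variance is at most $1/144$. The identity
$$\frac{Y-\theta}{1+eY}=\frac{Y-\theta}{1+e\theta}-\frac{e(Y-\theta)^2}{(1+eY)(1+e\theta)}$$
shows that this part of the integral is at least $-0.0013\,e/(1+e/2)^2$. The remaining part is at least
$$\frac x2\cdot\frac{2/3-\theta}{1+2e/3}\ge\frac{0.027\,x}{1+e/2}.$$
The sum is nonnegative under the stated hypothesis. ∎

Let $z=w-1$, and define
$$G(x)=\big(w+\tfrac12\theta z^2\big)\ell(\varphi)+2\ell(\chi)-\sigma_0B .$$
Lemma 4 compares $(1+\theta e)\Gamma$ with $G-\varepsilon B$. Put
$$P=1+\frac{2z}3+\frac{\sqrt3\,\theta}{2\pi}z^2,\qquad Q=1+\frac\theta{2a}z,$$
where $\sqrt3\,\theta/(2\pi)\approx0.163572$ and $\theta/(2a)\approx0.375174$. Direct differentiation gives
$$G(0)=(1+\kappa)n_0z^2,\qquad G'(0)=-azQ,\qquad G''(0)=2\pi P, \tag{9}$$
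$$G''(x)=(4s_0w+2\theta z^2)\sin\varphi+2s_0\sin\chi . \tag{10}$$

### B. Two Small Discs

Let $w=q$, so that $z=-y$. Since $\sigma_*<q$,
$$\Gamma'(\pi/3)=(1-q)\Big(\frac{q(2+q)}{1+q+q^2}-\sigma_*\Big)>0 .$$
By convexity, it suffices to consider $-\pi/12\le x\le0$.

On this interval $G''$ is concave by (10), so it is smallest at an endpoint. The endpoint values of $G''/(2\pi)$ are at least
$$1-\tfrac23y+0.163y^2\qquad\text{and}\qquad1.041-0.770y+0.188y^2 .$$
Both exceed $P_-=1-\frac23y+0.12y^2$. For the second, the difference is a quadratic with negative discriminant.

Also $B\le\sin\varphi+2\sin\chi\le B_0$. Taylor's theorem and (9) give
$$G-\varepsilon B\ge n_0y^2(1-\kappa y)+ayQx+\pi P_-x^2\ge n_0y^2\Big(1-\kappa y-\frac{Q^2}{P_-}\Big).$$
The last expression is positive, because for $0<y<1$,
$$(1-\kappa y)P_-\ge1-0.748y+0.164y^2>(1-0.375y)^2\ge Q^2 .$$
Part 1 of Lemma 4 now gives $\min\Gamma>0$.

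### C. Two Large Discs

Let $w=1/q$, so that $y=z/(1+z)$. It suffices to find $x$ that satisfies Part 2 of Lemma 4 and has $G-\varepsilon B<0$.

*Case 1: $0<z\le3$.* Take $x=azQ/(2\pi P)$. On this range,
$$1\le Q\le P\le4.5,\qquad zQ\le1.5P .$$
Hence $0.027z\le x\le\min\{0.126z,\,0.189\}$. In particular $x\ge z/40\ge e/20$, so Lemma 4 applies.

We have $\sin\varphi\ge0.62$ and, by Taylor's theorem, $\sin\varphi+2\sin\chi\ge B_0-3x^2$. Therefore
$$B\ge B_0+0.62z-3x^2\ge B_0(1+z/5). \tag{11}$$

For nonnegative arguments, (10) gives $G'''\le-2\pi(2P-1)/\sqrt3$. Taylor's theorem then yields
$$G(x)\le n_0z^2\Big[1+\kappa-\frac{Q^2}P\Big(1+\frac{(2-1/P)\,x}{3\sqrt3}\Big)\Big].$$
Combining this with (11),
$$\frac{P\,(G-\varepsilon B)}{n_0z^3}\le\frac{\kappa P\,(0.8+2.6z+z^2)}{(1+z)^3}-\frac{Q^2-P}z-\frac{Q^2}P\Big(2-\frac1P\Big)\frac{aQ}{6\sqrt3\,\pi}. \tag{12}$$

The first term on the right is at most $5\kappa/4<0.1002$. Indeed, $P\le1+\frac23z+\frac16z^2$, and
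$$\tfrac54(1+z)^3-\big(1+\tfrac23z+\tfrac16z^2\big)(0.8+2.6z+z^2)=\tfrac1{60}\big(27+37z+53z^2+9z^3-10z^4\big).$$
This polynomial, divided by $z^4$, is decreasing, and it is positive at $z=3$.

For the other two terms,
$$\frac{Q^2-P}z\ge0.0836-0.0229z>0,\qquad 2-\frac1P\ge1+\frac z4 .$$
The second inequality follows from $P\ge(1+z/3)^2$ and
$$(1+z/3)^2(1-z/4)=1+z(3-z)(5+z)/36 .$$
The two subtracted terms in (12) thus add up to at least
$$0.0836-0.0229z+0.0242(1+0.375z)(1+0.25z).$$
This quadratic exceeds $0.101$ for all real $z$. Hence (12) is negative.

*Case 2: $w\ge4$.* Take $\varphi=\sqrt{1.6/w}<0.633$. Then $x>0.2$, so Lemma 4 applies. The inequalities $\sin\varphi\ge\varphi-\varphi^3/6$ and $2\sin\chi\ge2-\varphi^2/4$ give
$$\varphi\,G\le-0.2081+0.7232\varphi-0.8357\varphi^2+0.3024\varphi^3+0.0495\varphi^4 .$$
The derivative of the right side is at least $0.7232-1.6714\varphi+0.9072\varphi^2$, which is positive on $[0,0.633]$. At $\varphi=0.633$ the right side is below $-0.0005$. Thus $G<0$.

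This proves (8), and with it the theorem. ∎

## APPENDIX D
## PROOF OF THEOREM 3

A point of $[q,1]^3$ that is not a vertex lies inside a segment of the cube parallel to an axis. The endpoints of this segment are not proportional. By Theorem 1, the value of $m$ at the point is strictly larger than at one of the endpoints. Repeating this step leads to a vertex. Part 1 now follows from Theorem 2 and the uniqueness in Appendix A.

For Part 2 we use the classical reduction to triangles (see [2], [4]), by means of the triangulation dual to the power diagram [11]. We may assume that the centres are locally finite, since otherwise the density is infinite.

Lift each disc $(A,r)$ to the point $(A,|A|^2-r^2)\in\mathbb R^3$. Project the faces of the lower convex hull to the plane, and triangulate them by diagonals. A face with gradient $2V$ has as its vertices discs that minimize $|V-A|^2-r^2$. Since $V$ is covered, this minimum is nonpositive. Every triangle therefore belongs to a triad, and has sides of length at most $2$.

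The triangles contained in $\{|A|\le R\}$ cover $\{|A|\le R-2\}$. Their angles at any vertex add up to at most $2\pi$. Summing over these triangles, for any $s>1$,
$$\sum_{|A_i|\le R}\pi r_i^2\ge s\,\pi(R-2)^2+\frac12\sum_TF_s . \tag{13}$$
For $s=S(q)$, every $F_s$ is nonnegative by Part 1. Letting $R\to\infty$ proves Part 2. ∎

## APPENDIX E
## PROOF OF THEOREM 4

### A. Proof of Part 1

By (1), $\partial_tf$ has the sign of
$$-\frac{(1-q^2)(1+q\cos t)}{1+2q\cos t+q^2}-f(q,t)\,(q\cos t+\cos2t).$$
At $t=t_n(q)$ this expression takes the following values, to three decimals.

| $(n,q)$ | $(3,\,0.24)$ | $(3,\,0.25)$ | $(4,\,0.50)$ | $(4,\,0.51)$ |
|---|---|---|---|---|
| value | $-0.018$ | $0.003$ | $-0.006$ | $0.018$ |

It therefore vanishes at some $q_n$ in each of the stated intervals.

Take $s=D_n(q_n)$. Along the symmetric triads with radii $1,1,q_n$, the function $F_s$ is convex for $t\in[\pi/4,\pi/2]$. It vanishes at $t_n(q_n)$ together with its derivative. By Lemma 2, $M_s=0$, and so $D_n(q_n)=S(q_n)$. Theorem 3 completes the proof of Part 1.

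### B. Proof of Part 2

Let $T_*$ be the triad of $\mathcal C_n(q_n)$, with the small disc labelled $3$. For $q$ near $q_n$, set $s=D_n(q)$. We regard triads up to congruence, with their radii and side lengths as coordinates.

Fix a compact neighbourhood $\mathcal U$ of $T_*$ so small that:

- the possible values of $r_3$ are disjoint from those of $r_1$ and $r_2$;
- $|\alpha_3-2\pi/n|<0.1$.

*Lemma 5:* There are numbers $\nu(q)$, tending to $0$ as $q\to q_n$, with the following property. For $q$ close to $q_n$, every triad in $\mathcal U$ with radii in $[q,1]$ satisfies
$$F_s\ge\nu(q)\,(\alpha_3-2\pi/n).$$

*Proof:* Use $(r_1,r_2,r_3,\varphi_1,\varphi_2)$ as coordinates for concurrent triads. We first show that at $T_*$, with $q=q_n$,
$$\partial_{r_1}F_s=\partial_{r_2}F_s<0<\partial_{r_3}F_s . \tag{14}$$

Suppose that all three derivatives vanish. By the envelope theorem, the normalized curvature triple of $T_*$ is then a critical point of the convex function $\Phi$ of Appendix B. Hence $\min\Phi=\pi$. But $m(1,1,1)>s$ provides a normalized triple with $\Phi<\pi$, a contradiction.

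By symmetry and Euler's identity, the gradient in the radii is therefore a nonzero multiple of $(-1,-1,2/q_n)$. The multiple is positive, since by Theorem 3 increasing $r_3$ cannot make $F_s$ negative. This proves (14).

Let $H_q=F_s-\nu(q)(\alpha_3-2\pi/n)$. It vanishes at the triad of $\mathcal C_n(q)$. Choose $\nu(q)$ so that its derivative there along $\varphi_1=\varphi_2=t$ also vanishes. This is possible because $d\alpha_3/dt>0$. The function $\nu$ is continuous, and $\nu(q_n)=0$. By symmetry, the triad of $\mathcal C_n(q)$ is a critical point of $H_q$ in $(\varphi_1,\varphi_2)$.

Minimize $H_q$ over the triads in $\mathcal U$ with radii in $[q,1]$. The minimum is at most $0$. By the equality case of Theorem 3, the minimizers tend to $T_*$ as $q\to q_n$. For $q$ close to $q_n$ they are interior to $\mathcal U$.

The harmonic function argument of Lemma 1 applies to $H_q$, so the minimizers are concurrent. By (14) and continuity, their radii are $1,1,q$. Finally, $H_q$ is convex in $(\varphi_1,\varphi_2)$ on a fixed neighbourhood, since the corresponding Hessian of $F_s$ at $T_*$ is positive definite. The minimum is therefore the critical value $0$. ∎

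Call a triad *near* if it lies in $\mathcal U$ after relabelling, and call its third vertex the *apex*. Call all other triads *far*.

There is $\eta>0$ such that, for $q$ close to $q_n$, all far triads with radii in $[q,1]$ have $F_s\ge\eta$. Otherwise there would be far triads with $q\to q_n$ and $\limsup F_s\le0$. Their areas are bounded below, so a subsequence converges to a triad. By Theorem 3 the limit is $T_*$, a contradiction.

Now triangulate a covering as in Appendix D. For a vertex $A$, let $\Delta(A)$ be the sum of $\alpha_3-2\pi/n$ over the near triangles with apex $A$. Clearly $|\Delta(A)|\le2\pi$.

Suppose that $A$ is an apex and belongs to no far triangle. By the choice of $\mathcal U$, it is the apex of every triangle around it. The angles at $A$ add up to $2\pi$, so there are exactly $n$ such triangles, and $\Delta(A)=0$.

Let $K$ be the number of far triangles in the sum (13). At most $3K$ vertices with $|A|\le R-2$ have $\Delta(A)\ne0$. Near triangles have area bounded below, so only $O(R)$ of those in the sum have their apex outside this disc. Lemma 5 gives
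$$\sum_TF_s\ge\big(\eta-6\pi|\nu(q)|\big)K-O(R).$$

For $q$ close to $q_n$, the coefficient of $K$ is nonnegative. By (13), every covering with radii in $[q,1]$ then has density at least $D_n(q)$. The covering $\mathcal C_n(q)$ attains this value. ∎
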